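# Four Pebbles Do Not Suffice to Search Plane Mazes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many pebbles a finite automaton needs in order to visit every vertex of every plane maze, finite or infinite. Szepietowski showed in 1982 that five pebbles are enough. We prove that four are not, even for doubly periodic mazes. The main step is a confinement theorem: for every automaton with one pebble, there is a doubly periodic maze in which all of its runs are bounded, whatever their initial configuration. To travel through such a maze, an automaton must keep two pebbles close at all times, and the remaining two are too few to cover the plane.

## 1. Introduction

An agent that explores an unknown environment has to remember something about where it has been. Automata in mazes are a classical model for studying how little memory will do. A maze is a connected part of the square grid. The agent is a deterministic finite automaton with a compass, and it may drop and pick up a fixed number of pebbles. It *searches* the maze if it eventually visits every vertex.

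For finite mazes, the required number of pebbles has long been known. Budach [Bud78] proved that no automaton without pebbles searches all of them, Hoffmann [Hof81] extended this to one pebble, and Blum and Kozen [BK78] showed that two pebbles suffice.

Infinite mazes are harder, since the automaton must return to ever more distant places. Blum and Sakoda [BS77] showed that seven pebbles suffice for all mazes (see also [HK81]), and Szepietowski [Sze82] lowered the number to five. The best lower bound we know of is Kilibarda's [Kil94], which excludes three pebbles. To our knowledge, the case of four pebbles has remained open.

In this paper, we close the gap. For every automaton with four pebbles, we construct a doubly periodic maze that it fails to search. Hence Szepietowski's bound is optimal.

The proof has three stages. First, we replace the edges of a maze by gadgets that as few states as possible can cross. We show that this turns any automaton without pebbles into a wall follower. Second, we consider one pebble. Having left the pebble, the automaton can now do no more than walk around a face. We reshape the faces so that the outcome of such a walk is determined locally. The pebble then moves like an automaton without pebbles, and the first stage applies once more. Third, we deduce that two pebbles are permanently needed for travelling. Four pebbles in our maze are therefore no better than two in the empty plane, which are known to be insufficient.

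**Related Work.** The theory of automata in mazes is surveyed in [Hem89, KKU03]. In the terminology of collectives, our result says that no collective of type $(1,4)$ is universal for plane mosaic labyrinths. In the plane without obstacles, three pebbles are sufficient and necessary; see [ELS+15, BUW20]. This lower bound is the only earlier theorem that our impossibility proof uses. For general graphs, no constant number of pebbles suffices [Rol80, DHK19].

The closest predecessor of our confinement theorem is Hoffmann's theorem. It provides a finite maze and a starting point from which a given one-pebble automaton fails. We need an infinite periodic maze that confines the automaton from *every* configuration, because additional pebbles can bring it to any place in any state.

Simplifying an automaton by substituting gadgets for edges is a standard ingredient of trap constructions [Bud78, Rol80]. Minimizing the set of states that survive a crossing is an idea of Sipser [Sip80]. Bojańczyk and Colcombet [BC06] use related patterns to force tree-walking automata into depth-first search.

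**Outline.** Section 2 introduces mazes, automata, and substitutions. Section 3 reduces automata without pebbles to wall followers. The confinement theorem is proved in Section 4 and applied to four pebbles in Section 5. Section 6 lists some remaining questions.

## 2. Definitions

The *grid* is the graph on $\mathbb Z^2$ whose edges are the horizontal and vertical unit segments. Distances are measured in the maximum norm. We identify east, north, west, and south with $0,1,2,3\in\mathbb Z_4$. Thus passing from $d$ to $d+1$ is a left turn, and $\bar d=d+2$ is opposite to $d$.

### 2.1. Mazes

**Definition 2.1.** A *maze* is a finite or infinite connected subgraph of the grid with at least one edge. The *type* of a vertex is the set of directions in which edges leave it. A maze is *periodic* if it is invariant under translation by $K\mathbb Z^2$ for some $K\ge1$.

Vertices of degree 1 and 3 are called *dead ends* and *junctions*. We write $nM$ for the maze $M$ magnified by the factor $n$, so that every edge becomes a straight path of length $n$.

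The faces of a periodic maze have uniformly bounded diameter. Indeed, take paths from a vertex $v$ to $v+(K,0)$ and to $v+(0,K)$. Their translates already cut the plane into regions of bounded diameter.

### 2.2. Pebble automata

**Definition 2.2.** A *$k$-pebble automaton* has a finite set $Q$ of states, an initial state, and a partial transition function
$$(q,S,I)\mapsto(q',d,I')\qquad\text{with } d\in S\text{ and } I'\subseteq I\subseteq\{1,\dots,k\}.$$
Suppose it is in state $q$ on a vertex of type $S$ that holds exactly the pebbles in $I$. Then it moves in direction $d$, takes the pebbles in $I'$ along, and enters state $q'$. It halts if the transition is undefined.

A *configuration* consists of a state and the positions of the automaton and of all pebbles. The automaton *searches $M$ from $v$* if it visits all vertices of $M$ when started on $v$ in its initial state with all pebbles on $v$. Note that pebbles are distinguishable and may be used in any order.

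**Remark 2.3.** Mazes are often defined as sets of free cells, that is, as *induced* subgraphs of the grid. This does not affect the number of pebbles needed. The maze $2M$ is always induced, and an automaton on $2M$ can be simulated on $M$ with the same number of pebbles. An object on the midpoint of an edge is kept at the western or southern end of that edge, and its offset is stored in the finite control.

### 2.3. Walkers, wires, and substitutions

It is convenient to observe an automaton without pebbles while it is on an edge.

**Definition 2.4.** A *walker* $\mathcal W$ consists of pairwise disjoint finite sets $X_d$ for $d\in\mathbb Z_4$ and a partial function $\delta$. For $x\in X_d$ and a type $S$ containing $\bar d$, the value $\delta(x,S)$, if defined, lies in $X_{d'}$ for some $d'\in S$.

A configuration of $\mathcal W$ is a directed edge, of direction $d$ say, together with a state $x\in X_d$. If the head of the edge has type $S$, the walker leaves it in state $\delta(x,S)$ and in the direction of that state. We put $X=\bigcup_dX_d$.

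A *wire* is a finite connected subgraph of the grid, possibly a single vertex, that lies in a box $[a,a']\times[b,b']$ and is equipped with two *legs*. A leg is an edge from a vertex of the wire to a point outside the box. The two legs must point outwards in different directions. One leg is the *entrance* and the other the *exit*, and exchanging these roles gives the reverse wire.

A *$(d,d')$-wire* is entered in direction $d$ and left in direction $d'$, so $d'-d\in\{-1,0,1\}$. It is *straight* if $d=d'$, and *aligned* if, in addition, its legs lie on one line.

A *crossing* of a wire is a part of a run that enters by one leg and leaves by the other without leaving in between. For a $(d,d')$-wire $P$ and $x\in X_d$, we write $xP=y$ if the walker, started on the entrance in state $x$, crosses $P$ and reaches the exit in state $y$. Otherwise $xP$ is undefined. Maps on states are composed from left to right.

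**Definition 2.5.** A *substitution* $\tau$ of scale $K\ge2$ consists of two aligned wires, called *blocks*. The legs of the horizontal block end in $(0,0)$ and $(K,0)$, and those of the vertical block end in $(0,0)$ and $(0,K)$. Apart from these two ends, each block lies in the open square that has them as opposite corners. The maze $\tau(M)$ is obtained by moving each vertex $v$ to $Kv$ and replacing each edge by the appropriate block.

The squares of distinct edges are disjoint, so $\tau(M)$ is indeed a maze, and it is periodic if $M$ is. Any horizontal and vertical aligned wires become blocks once their legs are prolonged by sufficiently long straight paths.

The *star* of $v$ consists of $Kv$ and the blocks of the edges at $v$. From $\mathcal W$ and $\tau$, we derive a walker $\mathcal W^\tau$. Its set $X^\tau_d$ consists of the states in which a crossing of a block in direction $d$ can end. To define $\delta^\tau(x,S)$ for $x\in X_d^\tau$, start $\mathcal W$ in state $x$ on the edge that enters the centre of a star of type $S$ in direction $d$. Let $\delta^\tau(x,S)$ be the state in which it first leaves the star, if it does. To leave, it has to cross a block, so this is a state of $\mathcal W^\tau$.

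These definitions give the following description of runs.

**Observation 2.6.** Until a run of $\mathcal W$ in $\tau(M)$ first completes a crossing of a block, it stays in one star. The ends of its successive crossings form a run of $\mathcal W^\tau$ in $M$, the *coarse run*. While the coarse run makes its step at $v$, the walker $\mathcal W$ stays in the star of $v$. If the coarse run halts at $v$, then $\mathcal W$ never leaves that star.

## 3. Construction of wall followers

We show that a suitable substitution makes any walker keep one hand on the wall. This result will be used twice in Section 4.

### 3.1. Permeable walkers

**Definition 3.1.** A walker is *permeable* if

- **(P1)** for every $(d,d')$-wire $P$, the map $x\mapsto xP$ is a bijection from $X_d$ onto $X_{d'}$, and
- **(P2)** $\delta(x,\{d,\bar d\})=x$ for all $d$ and all $x\in X_d$.

**Proposition 3.2.** *For every walker $\mathcal W$, there is a substitution $\tau$ such that $\mathcal W^\tau$ is permeable.*

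*Proof.* The *rank* of a straight wire is the number of states in which a crossing of it can end, counting both directions. Suppose a straight wire $P'$ arises from a straight wire $P$ by attaching paths to its legs. Every crossing of $P'$ contains a crossing of $P$, and the state at the end of the first such crossing determines the rest of the run. Hence the rank of $P'$ is at most that of $P$.

Choose a horizontal and a vertical straight wire, each of least possible rank. By attaching paths, we align them and turn them into the blocks of a substitution $\tau$. Their ranks remain minimal.

We first verify (P1) for a horizontal straight wire $P$. Replace all edges of $P$, including its legs, by blocks. The result is a horizontal straight wire $\tau(P)$. Its rank is at least that of the horizontal block, namely $|X^\tau_0|+|X^\tau_2|$.

A crossing of $\tau(P)$ by $\mathcal W$ starts with a crossing of the block on a leg, and its coarse run is a crossing of $P$ by $\mathcal W^\tau$. So the partial maps $X^\tau_0\to X^\tau_0$ and $X^\tau_2\to X^\tau_2$ given by $P$ and its reverse must both be onto. As the sets are finite, these maps are bijections. Vertical wires are treated alike.

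Next, let $P$ be a $(d,d\pm1)$-wire. Attach a path with one bend to its exit, so as to obtain a straight wire $P'$ with the same entrance. For every $x\in X_d^\tau$, the state $xP'$ is defined, hence so is $xP$. Since $xP$ determines $xP'$, the map of $P$ is injective. It follows that all four sets $X_d^\tau$ have the same size, and the map is a bijection.

It remains to achieve (P2). A single vertex of type $\{d,\bar d\}$ is a wire, so it acts as a permutation $\pi_d$ of $X_d^\tau$. Choose $m\ge1$ with $\pi_d^m=\mathrm{id}$ for all $d$, and replace $\tau$ by the substitution $M\mapsto\tau(mM)$. The state sets do not change, and every transition into $X_d^\tau$ is now followed by $\pi_d^{m-1}$. This gives (P2). Property (P1) persists because a magnified wire is a wire. ∎

For the rest of this section, up to Theorem 3.6, we fix a permeable walker.

### 3.2. Turns

By (P2), the lengths of straight paths are irrelevant. In particular, magnifying a drawing does not change the behaviour of the walker. We use this to *insert* an aligned wire into a straight segment, first magnifying the drawing until there is room.

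Every bend of a path is a wire with one vertex. So, by (P1), a walker that enters a path with inserted wires follows it to its other end. This holds in both directions.

Suppose that each of the wires $P_1,\dots,P_m$ is left in the direction in which the next is entered, and that all entrance and exit directions lie in $\{d,d+1\}$. Place the wires far apart along a staircase, join them by straight paths, and prolong the two outer legs. This gives a wire $P_1\cdots P_m$ whose map is the composition of their maps.

In particular, the maps of the $(d,d)$-wires form a group $\Gamma_d$ of permutations of $X_d$. We call its orbits *classes* and write $[x]$ for the class of $x$.

**Lemma 3.3.**

1. *If $[x]=[y]$, then $xP=y$ for some aligned wire $P$.*
2. *There is a permutation $\lambda$ of the set of all classes such that $[xP]=\lambda^t[x]$ for every $(d,d+t)$-wire $P$, where $t\in\{-1,0,1\}$, and every $x\in X_d$.*

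*Proof.* (1) Let $x\gamma=y$ with $\gamma\in\Gamma_d$. Let $Z$ be a $(d,d)$-wire that is a path bending left, right, right, and left. Its map $\beta$ does not depend on the lengths of its segments. Take a straight wire $P$ with map $\gamma\beta^{-1}$. For suitable lengths of the two transversal segments of $Z$, the wire $PZ$ is aligned, and its map is $\gamma$.

(2) Let $f$ be the map of any $(d,d+1)$-wire and $g$ that of any $(d+1,d)$-wire. Concatenation gives
$$f\,\Gamma_{d+1}\,g\subseteq\Gamma_d\qquad\text{and}\qquad g\,\Gamma_d\,f\subseteq\Gamma_{d+1}.$$
In particular, $fg\in\Gamma_d$ and $gf\in\Gamma_{d+1}$. Hence $f\Gamma_{d+1}f^{-1}\subseteq\Gamma_d$ and $f^{-1}\Gamma_df\subseteq\Gamma_{d+1}$, so $f$ maps classes onto classes.

Since $fg$ fixes every class, $g$ induces the inverse bijection on classes. As $f$ and $g$ were chosen independently, this bijection does not depend on $f$. Let $\lambda$ be the union of these bijections over the four directions. ∎

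A *family* is the union of the classes in one cycle of $\lambda$. Every family meets every $X_d$, and all wires preserve families.

### 3.3. Junctions

Number the edges of a junction $1,2,3$ in clockwise order, and let the walker enter by edge 1. Closing one of the other edges with a dead end gives a wire. By (P1), the walker therefore neither halts nor returns along edge 1. We speak of a *left passage* if it leaves by edge 2, the leftmost exit, and of a *right passage* if it leaves by edge 3.

If the clockwise angle from edge $i$ to edge $j$ is $a_{ij}$ right angles, then passing from $i$ to $j$ is a turn by $t_{ij}=2-a_{ij}$. Closing the unused edge shows that such a passage changes the class by $\lambda^{t_{ij}}$. Since $a_{13}=a_{12}+a_{23}$, we have
$$t_{13}-t_{12}-t_{23}=-2.\tag{1}$$

For $y\in X_d$, let $c(y)=\delta(y,\{\bar d\})$ be the state in which the walker comes back from a dead end.

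**Lemma 3.4.** *Suppose a state of the family $O$ makes a left passage from edge 1 to edge 2 of some junction. Then:*

1. *For every $y\in O$, the state $c(y)$ is defined and $[c(y)]=\lambda^{-2}[y]$.*
2. *Some state of $O$ passes from edge 2 to edge 3 of that junction.*

*If a state of $O$ makes a right passage, then (1) holds with $\lambda^2$ in place of $\lambda^{-2}$.*

*Proof.* Let $x\in O$ make the given passage, and let $y\in O$. Choose $m\ge0$ with $[y]=\lambda^{m+t_{12}}[x]$. Attach to edge 2 an inward spiral that has $m$ left bends and terminates in a dead end. By Lemma 3.3, we can insert an aligned wire into its last segment so that the walker, entering the junction in state $x$, arrives at the dead end in state $y$.

We draw the spiral in the open half-plane into which edge 2 points. Edges 1 and 3 can then be prolonged to the entrance and the exit of a wire.

By (P1), the walker crosses this wire. So $c(y)$ is defined, and the walker returns along the spiral to the junction. There it must take edge 3, since edge 1 leads out through the entrance. We compute the class of its final state in two ways, once for the whole wire and once along the way back:
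$$\lambda^{t_{13}}[x]=\lambda^{t_{23}-m}[c(y)].$$
Together with equation (1), this gives $[c(y)]=\lambda^{-2}[y]$. In particular, the state that passes from edge 2 to edge 3 belongs to $O$.

The claim for right passages follows by the mirror-image argument, which exchanges $\lambda$ and $\lambda^{-1}$. ∎

A walker can use its compass to count turns modulo some number, and the total turning of a cycle is not ours to choose. The next proof shows that such a count is lost in any family that turns both ways. This allows us to send the walker back.

**Lemma 3.5.** *No family contains both a state that makes a left passage at some junction and a state that makes a right passage at some junction.*

*Proof.* Suppose $O$ is such a family. By Lemma 3.4, $\lambda^{-2}[y]=\lambda^2[y]$ for all $y\in O$. So $\lambda^4$ fixes the classes in $O$, and $O\cap X_d$ is a single class for each $d$. Thus an inserted wire can change any state of $O$ into any other state of $O$ with the same direction.

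Let $x\in O$ pass from edge 1 to edge 2 of a junction $A$. Applying Lemma 3.4(2) twice, we find $z\in O$ that passes from edge 3 to edge 1 of $A$. Let $y\in O$ make a right passage from edge $1'$ to edge $3'$ of a junction $B$. Consider the following plane graph.

```
                         p
                  +------>------+
                  |2          1'|
   entrance --->--A             B--->--- exit
                1 |3          3'| 2'
                  +------<------+
                         q
```

The edges at $A$ and $B$ occur in the required clockwise order. We can therefore deform the picture so that $A$ and $B$ have their actual types, and then approximate the four curves by grid paths with as many bends as needed. The result is a horizontal straight wire.

Start the walker on the entrance in any state of $O\cap X_0$. Insert aligned wires into the last segments of the entrance path, of $p$, and of $q$. Choose them so that the walker reaches $A$ in state $x$, then $B$ in state $y$, and then $A$ in state $z$. It now passes to edge 1 and leaves through the entrance. This contradicts (P1). ∎

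Let $L$ be the union of the families that make left passages, and let $R=X\setminus L$. We put $L_d=L\cap X_d$ and $R_d=R\cap X_d$.

**Theorem 3.6.** *Consider a permeable walker entering a vertex of degree 2 or 3 in direction $d$. In a state from $L$, it leaves by the leftmost of the other edges. If that edge has direction $d'$, the transition is a bijection $L_d\to L_{d'}$. The same holds for $R$ and the rightmost edge.*

*Proof.* The choice of the edge follows from (P1) for degree 2 and from Lemma 3.5 for degree 3. After closing the unused edge, if there is one, the transition on $L_d$ is the restriction of the map of a wire. That map is bijective and preserves families. The same argument applies to $R_d$. ∎

Thus, in a maze whose degrees are all 2 or 3, the walker forever follows the face on its left or the face on its right.

**Corollary 3.7.** *For every walker $\mathcal W$, there is a periodic maze in which the runs of $\mathcal W$ have uniformly bounded diameter.*

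*Proof.* Let $H$ be the brick wall. It contains all horizontal edges, and the edge from $(i,j)$ to $(i,j+1)$ whenever $i+j$ is even. All its vertices are junctions. Take $\tau$ from Proposition 3.2. By Observation 2.6 and Theorem 3.6, every run in $\tau(H)$ stays in the stars of the vertices of one brick. ∎

## 4. Confinement of automata with one pebble

We now extend Corollary 3.7 to automata with one pebble.

**Theorem 4.1.** *For every 1-pebble automaton $\mathcal B$, there are a periodic maze and a number $D$ such that, started in any configuration in this maze, $\mathcal B$ stays within distance $D$ of its starting vertex.*

Let $\mathcal W$ be the walker that describes $\mathcal B$ on vertices without the pebble. Its state sets are $Q\times\{d\}$, and it maps $(q,d)$ and $S$ to $(q',d')$ if $\mathcal B$ maps $(q,S,\emptyset)$ to $(q',d',\emptyset)$.

Fix a substitution $\tau$, of scale $K$, such that $\mathcal V=\mathcal W^\tau$ is permeable. In this section, $X=L\cup R$ denotes the state set of $\mathcal V$. We put
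$$n=|X|!\qquad\text{and}\qquad\kappa=6n+4.$$

### 4.1. Thickened mazes

By dropping its pebble and walking around a face, $\mathcal B$ can learn two things. It may meet the pebble again from another side, and its state on returning may reflect the shape of the face. The following construction removes both sources of information.

Let $M$ be a periodic maze, and let $U$ be the set of points in the plane within distance $n$ of the drawing of $\kappa M$. It consists of a square *room* of side $2n$ around $\kappa v$ for each vertex $v$, and a *corridor* of width $2n$ for each edge. The boundary of $U$ is a disjoint union of simple curves. The graph $\sigma(M)$ is obtained from this boundary in two steps.

1. Cut off every convex corner of $U$ by a *staircase* with unit steps. Traversed with $U$ on the right, it has $n$ right bends alternating with $n-1$ left bends. At a north-east corner, for instance, it runs from $\kappa v+(1,n)$ to $\kappa v+(n,1)$.
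2. For each vertex $v$ and each corridor at $v$, draw a *group* of $n$ rungs across the corridor, at distances $n+2,n+4,\dots,3n$ from $\kappa v$.

The rungs cut the trimmed set $U$ into *inner* faces. These are the rooms, extended up to the first rungs, and the rectangles between consecutive rungs. All other faces are called *outer*.

The boundaries of the inner faces are simple cycles that cover $\sigma(M)$, and neighbouring inner faces share a rung. Hence $\sigma(M)$ is connected, and so it is a periodic maze. Consequently, every outer face is bounded and has a connected boundary, which is one of the simple boundary curves of the trimmed set $U$.

Let the *cell* of $v$ be the closed square of side $\kappa$ centred at $\kappa v$. We have the following properties.

- **(T1)** All vertices of $\sigma(M)$ have degree 2 or 3, and no two junctions are adjacent.
- **(T2)** Every face is bounded by a simple cycle.
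- **(T3)** Up to translation, the type of $v$ determines the part of $\sigma(M)$ in the cell of $v$ and the inner faces that meet this cell, including the types of all their vertices.

**Lemma 4.2.** *Let $e$ be a directed edge of $\sigma(M)$ whose tail lies in the cell of $v$. Started on $e$ in state $x$, the walker $\mathcal V$ goes once around a face and returns to $e$. Its state on returning depends only on $x$, the type of $v$, and the position of $e$ relative to $\kappa v$. It does not otherwise depend on $M$.*

*Proof.* The walker goes around a face by Theorem 3.6. For an inner face, the claim follows from (T3). So consider an outer face, and orient its boundary with the face on the left. States from $L$ follow this orientation, and states from $R$ run against it.

The sets $Y_d=L_d\cup R_{\bar d}$ partition $X$. Let $p$ be an oriented boundary path from an edge of direction $d$ to an edge of direction $d'$. We define a bijection $g_p\colon Y_d\to Y_{d'}$. On $L_d$, it is the change of state along $p$. On $R_{\bar d}$, it is the inverse of the change of state along the reverse of $p$.

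The map $g_p$ is a product with one factor for each vertex passed. These factors are as follows.

- A straight vertex of degree 2 contributes the identity, by (P2).
- Left and right bends contribute restrictions of two fixed permutations $\ell$ and $r$ of $X$.
- The end of a rung, passed in direction $d$, contributes a permutation of $Y_d$ that depends only on $d$.

By the choice of $n$, a whole group of rungs contributes the identity. Likewise $(r\ell)^n=\mathrm{id}$, so a staircase contributes $(r\ell)^{n-1}r=\ell^{-1}$.

Suppose the boundary has $b$ staircases and $a$ left bends outside staircases. It is a simple counterclockwise cycle, and each staircase amounts to one right turn. Hence $a-b=4$. A full round that starts outside the staircases and groups of rungs therefore has the map $\ell^{a-b}=\ell^4$, whatever the shape of the face.

If the round starts inside a staircase or a group, let $p$ be the path to the first edge after it. Then the round has the map $g_p\,\ell^4g_p^{-1}$, and $p$ is determined by the data in the statement. The state on returning is the image of $x$ under the map of the round if $x\in L$, and under its inverse if $x\in R$. ∎

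### 4.2. The return map

For a periodic maze $M$, put $M^*=\tau(\sigma(M))$. We magnify the cells by $K$ and make them half-open. Then every vertex $z$ of $M^*$ lies in the cell of exactly one vertex $v$ of $M$. The *local data* of $z$ are the type of $v$ and the vector $z-K\kappa v$. They range over a finite set that does not depend on $M$, and they determine the type of $z$.

The *return map* of $z$ sends a configuration of $\mathcal W$ on an edge leaving $z$ to the first later configuration on an edge entering $z$. It is undefined if the walker never returns.

**Lemma 4.3.** *Up to translation, the return map of $z$ depends only on the local data of $z$, and not otherwise on $M$.*

*Proof.* We call something *determined* if it depends only on the local data of $z$ and on the state in which $\mathcal W$ leaves $z$.

Let $Z$ be the set of vertices of $\sigma(M)$ whose star contains $z$. It consists of one vertex or of the two ends of an edge, and it lies in the closed cell of $v$. By (T3), the stars of these vertices are determined.

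Until the run completes its first crossing of a block, it stays in the star of some $u\in Z$. This part of the run is determined. We are done if it returns to $z$ during this part or never completes a crossing.

Otherwise, the coarse run starts in a determined state on a determined edge $e$ leaving $u$. From there on, it goes around a simple cycle $C$ through $u$ forever, by Theorem 3.6 and (T2). By Observation 2.6, the walker $\mathcal W$ can visit $z$ only during coarse steps at vertices of $Z$.

Suppose $Z=\{u,u'\}$ and $C$ contains $u'$ as well. By (T1), one of $u$ and $u'$ has degree 2, so $C$ contains the edge between them. In all cases, therefore, $C$ meets $Z$ in a single stretch of one or two vertices, which includes the tail of $e$. This stretch is determined, as are the edges by which $C$ enters and leaves it.

By Lemma 4.2, the states on the successive visits to $e$ are determined. By Theorem 3.6, the transitions along the stretch are bijections. We can thus follow them forwards and backwards from $e$, and so all coarse steps at $Z$ are determined. Each of them determines the corresponding part of the run of $\mathcal W$. Hence it is determined whether the walker returns to $z$, and in which configuration it first does so. ∎

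### 4.3. The overall construction

*Proof of Theorem 4.1.* Let $M$ be any periodic maze, and suppose that $\mathcal B$ stands on its pebble at a vertex $z$ of $M^*$. It either halts, or moves with the pebble, or leaves without it. In the last case, it behaves like $\mathcal W$ until it next enters $z$. By repeated use of Lemma 4.3, its state and the local data of $z$ determine whether it ever moves the pebble again. If it does, they also determine the direction of that move and the state after it.

We can therefore define a walker $\mathcal U$ that follows the pebble from cell to cell. A state of direction $d$ describes the moment at which the pebble has just been carried into a new cell in direction $d$. It records $d$, the state of $\mathcal B$, and the position of the pebble in the cell.

Given such a state and the type $S$ of the cell's vertex, the transition of $\mathcal U$ yields the corresponding record for the next change of cell. It is undefined if there is no such change, or if the given situation occurs in no $M^*$. By the preceding paragraph, this does not depend on $M$. Moreover, the pebble can leave a cell only along a corridor, that is, in a direction from $S$. Hence $\mathcal U$ is a walker, and for every periodic $M$, the cell changes of the pebble in $M^*$ form a run of $\mathcal U$ in $M$.

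Now let $M$ be the maze that Corollary 3.7 provides for $\mathcal U$. In $M^*$, the pebble stays within a fixed distance of its initial position.

Before $\mathcal B$ first meets the pebble, and whenever it has left the pebble, it behaves like $\mathcal W$. Each such part of the run stays in the stars of the vertices of one face of $\sigma(M)$. These faces have uniformly bounded diameter. Adding the bounds gives a number $D$ that works for all configurations in the periodic maze $M^*$. ∎

## 5. Automata with four pebbles

We show that periodic obstacles cost two pebbles.

**Proposition 5.1.** *Let $k\ge2$, and let $\mathcal A$ be a $k$-pebble automaton. There is a periodic maze $M$ with the following property: if $\mathcal A$ searches $M$ from some vertex, then some $(k-2)$-pebble automaton searches the full grid.*

*Proof.* Let $\mathcal B$ be the 1-pebble automaton with states $Q\times\{1,\dots,k\}$ that, in state $(q,i)$, acts as $\mathcal A$ does when its only pebble is pebble $i$. Take $M$ and $D$ from Theorem 4.1, with $D$ an integer. Suppose that $\mathcal A$ searches $M$ from some vertex.

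We claim that at every moment of this run, at least two pebbles lie within distance $D$ of $\mathcal A$. Otherwise, at some moment, there is an $i$ such that all pebbles other than $i$ are farther away. The run of $\mathcal B$ from the corresponding configuration stays within distance $D$, so it never reaches their positions. By induction on the number of steps, $\mathcal A$ follows this run from then on. It thus visits only finitely many vertices, a contradiction.

Cut the plane into square tiles whose side is a period of $M$, and index them by $\mathbb Z^2$. All tiles contain the same nonempty part of $M$, up to translation. The *window* is the set of indices within distance $D$ of the index of the tile containing $\mathcal A$. By the claim, at most $k-2$ pebbles lie in tiles outside the window at any time.

We simulate the run by a $(k-2)$-pebble automaton $\mathcal C$ on the full grid. It stands on the index of the tile containing $\mathcal A$, and its finite control stores

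- the state of $\mathcal A$,
- the positions of $\mathcal A$ and of all $k$ pebbles within their tiles, and
- for each pebble in the window, the index of its tile relative to the centre of the window.

Each pebble of $\mathcal A$ outside the window is represented by a pebble of $\mathcal C$ on the index of its tile. The control remembers which pebble represents which, and $\mathcal C$ carries its unused pebbles with it.

The stored information determines the next step of $\mathcal A$. After simulating this step, $\mathcal C$ sweeps the new window, collects those of its pebbles that lie there, and records their positions. Then it walks to the recorded indices of the pebbles that have just dropped out of the window, and marks them. By the claim, it has enough pebbles for this. Finally, it returns to the centre of the new window. All these walks have bounded length, so the finite control can direct them.

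Since $\mathcal A$ visits every tile, $\mathcal C$ visits every vertex of the grid. ∎

We combine this with the known lower bound for the empty plane.

**Theorem 5.2** ([BUW20, Theorem 1]). *No 2-pebble automaton searches the full grid.*

In [BUW20], this is proved more generally for three deterministic semi-synchronous finite automata that start on a common vertex. As noted there, a pebble can be simulated by such an automaton.

**Theorem 5.3.** *For every 4-pebble automaton, there is a periodic maze that it does not search from any vertex.*

*Proof.* Apply Proposition 5.1 with $k=4$, and then Theorem 5.2. ∎

Szepietowski [Sze82] constructed a 5-pebble automaton that searches every maze from every vertex. By Remark 2.3, neither his result nor ours depends on whether mazes are required to be induced subgraphs.

**Corollary 5.4.** *The least number of pebbles with which a finite automaton can search all plane mazes is five. The same holds for the class of periodic mazes.*

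## 6. Open questions

The blocks in Proposition 3.2 are chosen by minimality, and we have not bounded their size. It would be interesting to know how large the period of a maze must be in order to defeat a given 4-pebble automaton with $s$ states.

Our argument uses determinism both in the rank bound and in the description of the pebble as a walker. We do not know how many pebbles a randomized automaton needs to reach every vertex of every maze in finite expected time.

Finally, a single counter suffices for finite mazes [BK78], and Section 3 does not apply to automata with a counter. We leave open how many pebbles such an automaton needs for infinite mazes.

## References

[BC06] M. Bojańczyk and T. Colcombet. Tree-walking automata cannot be determinized. *Theoretical Computer Science* 350:164–173, 2006.

[BK78] M. Blum and D. Kozen. On the power of the compass. In *FOCS 1978*, pages 132–142.

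[BS77] M. Blum and W. J. Sakoda. On the capability of finite automata in 2 and 3 dimensional space. In *FOCS 1977*, pages 147–161.

[Bud78] L. Budach. Automata and labyrinths. *Mathematische Nachrichten* 86:195–282, 1978.

[BUW20] S. Brandt, J. Uitto, and R. Wattenhofer. A tight lower bound for semi-synchronous collaborative grid exploration. *Distributed Computing* 33, 2020. Also arXiv:1705.03834.

[DHK19] Y. Disser, J. Hackfeld, and M. Klimm. Tight bounds for undirected graph exploration with pebbles and multiple agents. *Journal of the ACM* 66(6), Article 40, 2019.

[ELS+15] Y. Emek, T. Langner, D. Stolz, J. Uitto, and R. Wattenhofer. How many ants does it take to find the food? *Theoretical Computer Science* 608:255–267, 2015.

[Hem89] A. Hemmerling. *Labyrinth Problems: Labyrinth-Searching Abilities of Automata*. Teubner, 1989.

[HK81] Z. Habasiński and M. Karpiński. A codification of Blum–Sakoda 7 pebbles algorithm. ICS PAS Report 448, Warsaw, 1981.

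[Hof81] F. Hoffmann. One pebble does not suffice to search plane labyrinths. In *FCT 1981*, LNCS 117, pages 433–444.

[Kil94] G. Kilibarda. On the minimal universal collectives of automata for plane labyrinths. *Diskretnaya Matematika* 6(4):133–153, 1994.

[KKU03] G. Kilibarda, V. B. Kudryavtsev, and Š. M. Ušćumlić. Collectives of automata in labyrinths. *Discrete Mathematics and Applications* 13(5):429–466, 2003.

[Rol80] H.-A. Rollik. Automaten in planaren Graphen. *Acta Informatica* 13:287–298, 1980.

[Sip80] M. Sipser. Lower bounds on the size of sweeping automata. *Journal of Computer and System Sciences* 21:195–202, 1980.

[Sze82] A. Szepietowski. A finite 5-pebble-automaton can search every maze. *Information Processing Letters* 15:199–204, 1982.
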